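# Tight Bounds for Pattern Matching with k Mismatches in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic algorithm that finds all occurrences with at most $k$ mismatches of an $m\times m$ pattern in an $n\times n$ text in time $\tilde O(n^2+kn^2/m)$. The best previous bound was $\tilde O(n^2+k^{5/4}n^2/m)$, by Ellert, Gawrychowski, Górkiewicz and Starikovskaya (SODA 2025). In every fixed dimension $d\ge2$, our running time for cubes is $\tilde O(n^d+k^{1/2+1/d}n^d/m)$. The algorithm also handles boxes with arbitrary side lengths.

For every dimension, pattern shape and $k$, we prove a matching lower bound under the combinatorial Boolean matrix multiplication conjecture. This is the assumption under which the one-dimensional bound is known to be tight.

Our starting point is an additive formula for the Hamming distance between nearly periodic strings, used by Gawrychowski et al. for elastic-degenerate string matching. We prove a version of it that needs no period. The period is replaced by an almost translation-invariant set.

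## 1. Introduction

Fix a dimension $d\ge 2$ and write $[a]=\{0,\dots,a-1\}$. A *shape* is a vector $\sigma$ of $d$ positive integers. We put $[\sigma]=\prod_i[\sigma_i]$ and $\operatorname{vol}\sigma=\prod_i\sigma_i$, and we compare shapes coordinatewise. A *box* of shape $\sigma$ is a translate of $[\sigma]$.

The input consists of a pattern $P:[\mathbf m]\to\Sigma$, a text $T:[\mathbf n]\to\Sigma$ with $\mathbf m\le\mathbf n$, and a threshold $k$. Let $M=\operatorname{vol}\mathbf m$ and $N=\operatorname{vol}\mathbf n\ge2$, and assume $1\le k\le M$. For each shift $q$ with $q+[\mathbf m]\subseteq[\mathbf n]$, let

$$H(q)=|\{y\in[\mathbf m]:P(y)\ne T(q+y)\}|.$$

The **$k$-mismatch problem** asks for $\min\{H(q),k+1\}$ at every such shift.

We use the word RAM, and symbols are $O(\log N)$-bit integers. The notation $\tilde O$ hides powers of $\log N$. Hidden constants and exponents may depend on $d$.

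### 1.1 Previous results

In one dimension, Abrahamson [1] computes all distances in $\tilde O(n\sqrt m)$ time. To our knowledge, only logarithmic factors have since been removed from this bound [7]. For threshold $k$, a sequence of papers [15, 3, 9] led to the $\tilde O(n+kn/\sqrt m)$ algorithm of Gawrychowski and Uznański [13]. They also showed that a polynomially faster combinatorial algorithm would refute the combinatorial Boolean matrix multiplication (BMM) conjecture.

For $d$-dimensional cubes with sides $m$ and $n$, Amir and Landau [2] gave an $O(kn^d)$ algorithm in 1991. Abrahamson's method gives $\tilde O(n^dm^{d/2})$. For $d=2$, Ellert, Gawrychowski, Górkiewicz and Starikovskaya [11] obtained $\tilde O(n^2+k^{5/4}n^2/m)$.

This left two questions. Can two dimensions be handled as fast as a one-dimensional input of the same size, that is, in $\tilde O(n^2+kn^2/m)$ time? And what is the right bound for $d\ge3$?

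### 1.2 New results

Order the coordinates so that $m_1\ge\dots\ge m_d$. Let $M_j=m_1\cdots m_j$, and define

$$\Phi=\sqrt k\cdot\min_{2\le j\le d}\,(k/M_j)^{1/j}.$$

**Theorem 1.** The $k$-mismatch problem can be solved deterministically in $\tilde O(N+N\Phi)$ time.

For $d=2$ this is $\tilde O(N+kN/\sqrt M)$ for all rectangles. The case $m_2=1$ recovers the bound of [13]. For cubes, $\Phi=k^{1/2+1/d}/m$, which gives the following.

| Dimension | Previous bound | Theorem 1 | Near-linear for |
|---|---|---|---|
| $2$ | $\tilde O(n^2(1+k^{5/4}/m))$ [11] | $\tilde O(n^2(1+k/m))$ | $k\le m$ (previously $m^{4/5}$) |
| $3$ | $O(kn^3)$ [2] | $\tilde O(n^3(1+k^{5/6}/m))$ | $k\le m^{6/5}$ |
| $d$ | $O(kn^d)$ [2] | $\tilde O(n^d(1+k^{1/2+1/d}/m))$ | $k\le m^{2d/(d+2)}$ |

**Theorem 2.** There is a constant $c_d$ with the following property. Let $\mathbf n\ge2\mathbf m$ and $\Phi\ge c_d$. Suppose the $k$-mismatch problem with these parameters can be solved in time $\mathcal T$.

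- **(a)** For every $\nu\ge N$, two $\nu\times\nu$ Boolean matrices can be multiplied in time $O(\nu^3\,\mathcal T/(N\Phi))$.
- **(b)** Suppose the pattern is a cube. Then there are lengths $m'=\Theta(k)$ and $n'\le N$, with $n'\sqrt{m'}=\Omega(N\Phi)$, for which all one-dimensional text-to-pattern Hamming distances can be computed in time $O(\mathcal T)$.

To interpret this, let all parameters be fixed powers of one growing parameter, up to constant factors. The output has size $\Omega(N)$, so a running time of $O(N^{1-\varepsilon}(1+\Phi))$ forces $\Phi=\Omega(N^\varepsilon)$. Part (a) with $N=\Theta(\nu)$ then gives BMM in $O(\nu^{3-\varepsilon})$ time. The reduction only copies entries and adds or subtracts outputs.

Hence Theorem 1 is optimal up to $N^{o(1)}$ factors among combinatorial algorithms, unless the combinatorial BMM conjecture fails. As in [13], "combinatorial" is an informal term that allows the FFT and excludes fast matrix multiplication. Part (b) does not depend on this term. It says that any polynomial improvement for cubes would beat Abrahamson's bound for the corresponding lengths.

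So two dimensions are no harder than one. Under the conjecture, cubes of dimension $d\ge3$ are strictly harder: the bound $\tilde O(N+kN/\sqrt M)$ does not extend to them.

### 1.3 The idea and its origin

Gawrychowski, Górkiewicz, Marciniak, Pissis and Pokorski [12, Section 4.3] match many one-dimensional patterns against one text. Refining the structure theorems of [6, 8], they show that all patterns with many occurrences share one periodic background with the text. Call a deviation from this background a *defect*. At every relevant alignment,

> the Hamming distance equals the number of pattern defects plus the number of text defects under the pattern, unless a pattern defect meets a text defect.

This lets them treat the regular alignments in bulk with the FFT, and the collisions of defects separately. We use the same principle. There are two obstacles in higher dimensions.

The first is that approximate periods are awkward to use. Already for $d=2$, the algorithm of [11] needs well-shaped lattice bases and tilings. We avoid lattices altogether. We build a set $S$ that is almost invariant under the differences between nearby occurrences, and define the background by a majority vote over translates of $S$. There are then $\tilde O(k)$ defects, and the additive formula holds (Section 3).

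The set $S$ comes from the classical argument that groups of subexponential growth have Følner sets. Majority symbols, and the selection of logarithmically many representative occurrences, were used in one dimension in [10, 14].

The second obstacle is that the vote needs a margin of text covered by an occurrence, while the union of the occurrences can have a long staircase boundary. The algorithm of [11] separates the periphery from the interior at a single scale. We use a Whitney-type decomposition over all scales (Section 4). The size of the staircase produces the exponent $1/2+1/d$, and the lower bound places its gadgets along such a staircase (Section 5).

## 2. Preliminaries

We write $\langle E\rangle$ for $1$ if the statement $E$ holds and $0$ otherwise. The indicator function of a set $X$ is $1_X$. For a shape $\sigma$ and an integer $r\ge1$, let

$$\Delta_r(\sigma)=\{v\in\mathbb Z^d:|v_i|\le r(\sigma_i-1)\text{ for all }i\}.$$

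The difference of two points in a box of shape $\sigma$ lies in $\Delta_1(\sigma)$. A sum of at most $r$ such differences lies in $\Delta_r(\sigma)$. Also, $|\Delta_r(\sigma)|\le(2r)^d\operatorname{vol}\sigma$.

### Correlations

Let $f$ and $g$ be $0/1$ arrays supported on boxes of shapes $\sigma$ and $\sigma'$. The FFT computes all values

$$(f\star g)(q)=\sum_y f(y)g(q+y)$$

exactly in $\tilde O(\operatorname{vol}(\sigma+\sigma'))$ time. Apart from sorting, this is the only algorithmic result we use without proof.

For partially defined arrays $A,B$ over $\Sigma$, their *match correlation* is

$$\mu_{A,B}(q)=|\{y:A(y)\text{ and }B(q+y)\text{ are defined and equal}\}|.$$

**Lemma 3** (Abrahamson's method [1]). Let $V=\operatorname{vol}\sigma$. Suppose that the domains of $A$ and $B$ each lie in a box of shape $2\sigma$ and have $z$ points in total. Then $\mu_{A,B}$ can be computed in $\tilde O(V+z\sqrt V)$ time.

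*Proof.* Group the entries by symbol. For a symbol with $f\le\sqrt V$ entries, enumerate its at most $f\sqrt V$ matching pairs. There are at most $z/\sqrt V$ other symbols. Handle each of them with one correlation. ∎

### Candidates

Identify symbols with vectors in $\{0,1\}^\lambda$, where $1\le\lambda=O(\log N)$, and put $K=\lambda k$. Let $H'(q)$ be the total number of mismatching bits at shift $q$. Then $H(q)\le H'(q)\le\lambda H(q)$. All values $H'(q)$ can be computed with $2\lambda$ correlations, in $\tilde O(N)$ time.

The set of *candidates* is $Q=\{q:H'(q)\le K\}$. Shifts outside $Q$ have $H(q)>k$, and shifts in $Q$ have $H(q)\le K$. It remains to compute $H$ exactly on $Q$.

**Lemma 4.** Let $q,q_0,q^*\in Q$, let $u=q-q_0$, and let $R=q^*+[\mathbf m]$. At most $4K$ points $x$ satisfy $x\in R$, $x+u\in R$ and $T(x)\ne T(x+u)$.

*Proof.* Write $x=q^*+y$, so that $y$ and $y+u$ lie in $[\mathbf m]$. Consider the five symbols

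$$T(q^*+y),\quad P(y),\quad T(q+y)=T(q_0+y+u),\quad P(y+u),\quad T(q^*+y+u).$$

The four consecutive pairs are aligned by the candidates $q^*,q,q_0,q^*$, respectively. Each pair therefore differs for at most $K$ values of $y$. ∎

## 3. An additive formula without a period

Let $t$ be the least positive integer with $(6/5)^t\ge(2t)^dM$. Then $t=O(\log N)$.

**Lemma 5** (almost invariant set). Let $V=\operatorname{vol}\sigma\le M$ and $U\subseteq\Delta_1(\sigma)$. In $\tilde O(V)$ time we can find a nonempty set $S\subseteq\Delta_t(\sigma)$ such that:

1. every element of $S$ is a sum of at most $t$ elements of $U$, with repetitions allowed;
2. $|(S+u)\setminus S|\le|S|/5$ for every $u\in U$.

*Proof.* Start with $S=\{0\}$. While some $u\in U$ violates property 2, replace $S$ by $S\cup(S+u)$.

After $r\ge1$ steps, every element of $S$ is a sum of at most $r$ elements of $U$, and $|S|>(6/5)^r$. After $t$ steps we would have $S\subseteq\Delta_t(\sigma)$ and $|S|>(2t)^dM\ge|\Delta_t(\sigma)|$, which is impossible. So the process stops after fewer than $t$ steps.

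Each step needs one correlation, because $|(S+u)\setminus S|=|S|-(1_S\star1_S)(u)$. ∎

For $Y\subseteq[\mathbf m]$, let $H_Y(q)=|\{y\in Y:P(y)\ne T(q+y)\}|$.

**Definition.** Let $C$ be a box of shape $\sigma\le\mathbf m$ that contains a candidate. Let $Y\subseteq[\mathbf m]$ be a box of shape at most $\sigma$. The pair $(C,Y)$ is *sheltered* if some $q^*\in Q$ satisfies

$$C+Y+\Delta_t(\sigma)\subseteq q^*+[\mathbf m].$$

The candidate $q^*$ need not belong to $C$.

**Lemma 6** (additive formula). Let $(C,Y)$ be sheltered, and put $X=C+Y$ and $V=|C|$. In $\tilde O(V)$ time we can compute

- sets $D_P\subseteq Y$ and $D_T\subseteq X$, each of size $O(tK)$, and
- $0/1$ functions $a$ and $b$ that vanish outside $D_P$ and $D_T$, respectively,

with the following property. For all $q\in Q\cap C$ and $y\in Y$,

$$\langle P(y)\ne T(q+y)\rangle=a(y)+b(q+y),\tag{1}$$

unless both $y\in D_P$ and $q+y\in D_T$.

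*Proof.* **Construction.** Fix $q_0\in Q\cap C$. Apply Lemma 5 to $U=(Q\cap C)-q_0$ to obtain $S$. For $x\in X$, define

$$F(x)=\frac1{|S|}\sum_{v\in S}T(x+v)\in[0,1]^\lambda .$$

All the points $x+v$ lie in the text, because the pair is sheltered. Let $\bar T(x)\in\{0,1\}^\lambda$ be obtained by rounding each coordinate of $F(x)$ to the nearest integer, with ties rounded down. Set

$$D_T=\{x\in X:\|F(x)-T(x)\|_\infty>1/5\},$$

$$D_P=\{y\in Y:q_0+y\in D_T\ \text{ or }\ P(y)\ne T(q_0+y)\}.$$

For $y\in Y$ and $x\in X$, set

$$a(y)=\langle P(y)\ne\bar T(q_0+y)\rangle,\qquad b(x)=\langle T(x)\ne\bar T(x)\rangle .$$

If $x\in X\setminus D_T$, then $\bar T(x)=T(x)$. Hence $b$ vanishes outside $D_T$, and $a$ vanishes outside $D_P$.

Computing $F$ takes $\lambda$ correlations on boxes of shape at most $(2t+2)\sigma$. The whole construction therefore takes $\tilde O(V)$ time.

**There are few defects.** Fix $v\in S$ and write $v=u_1+\dots+u_r$, with $r\le t$ and $u_h\in U$. Let $v_h=u_1+\dots+u_h$ and $v_0=0$.

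If $x\in X$ and $T(x)\ne T(x+v)$, then $T(x+v_{h-1})\ne T(x+v_{h-1}+u_h)$ for some $h$. Both of these points lie in $X+\Delta_t(\sigma)\subseteq q^*+[\mathbf m]$. By Lemma 4, each $h$ accounts for at most $4K$ points $x$. Summing over $h$ and $v$ gives

$$|\{(x,v)\in X\times S:T(x)\ne T(x+v)\}|\le4tK|S|.$$

Every $x\in D_T$ belongs to more than $|S|/5$ of these pairs. Therefore $|D_T|\le20tK$. Since $q_0$ is a candidate, $|D_P|\le|D_T|+K$.

**The formula.** Let $q\in Q\cap C$ and $y\in Y$. Put $x_0=q_0+y$, $x=q+y$ and $u=q-q_0$.

The vectors $F(x_0)$ and $F(x)$ are the averages of $T$ over $x_0+S$ and $x_0+(S+u)$. These two sets have the same size, and each has at most $|S|/5$ points outside the other. Hence

$$\|F(x)-F(x_0)\|_\infty\le1/5 .$$

Suppose some $z\in\{x_0,x\}$ lies outside $D_T$. Then both $F(x_0)$ and $F(x)$ are within $2/5$ of $T(z)$ in every coordinate. It follows that

$$\bar T(x_0)=\bar T(x)=T(z).\tag{2}$$

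If $x\notin D_T$, apply (2) with $z=x$. This gives $b(x)=0$ and $a(y)=\langle P(y)\ne T(x)\rangle$.

If $y\notin D_P$, then $x_0\notin D_T$ and $P(y)=T(x_0)$. Apply (2) with $z=x_0$. This gives $a(y)=0$ and $b(x)=\langle T(x)\ne P(y)\rangle$.

In both cases (1) holds. ∎

**Corollary 7.** Let $(C,Y)$ be sheltered and $V=|C|$. Then $H_Y(q)$ can be computed for all $q\in Q\cap C$ in total time $\tilde O(V+\min\{k,V\}\sqrt V)$.

*Proof.* Let $A$ be $P$ restricted to $D_P$, and let $B$ be $T$ restricted to $D_T$. Sum (1) over $y\in Y$. Each $y\in D_P$ with $q+y\in D_T$ needs the correction

$$1-\langle P(y)=T(q+y)\rangle-a(y)-b(q+y).$$

Thus, for $q\in Q\cap C$,

$$H_Y(q)=\sum_{y\in Y}a(y)+\big(1_Y\star b+1_{D_P}\star1_{D_T}-a\star1_{D_T}-1_{D_P}\star b\big)(q)-\mu_{A,B}(q).$$

The four ordinary correlations take $\tilde O(V)$ time. The total size of $D_P$ and $D_T$ is both $\tilde O(k)$ and $O(V)$. So Lemma 3 computes the last term within the stated time. ∎

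## 4. The algorithm: proof of Theorem 1

We partition the pattern into polylogarithmically many boxes $Y$. For each $Y$, we cover the candidates by disjoint boxes $C$ such that $(C,Y)$ is sheltered. Then we apply Corollary 7 to each pair.

Put $\tau=t+1$. For real $x\ge0$, let $\rho(x)$ be the largest $s\in\{1,2,4,\dots\}$ with $\tau(s-1)\le x$. The function $\rho$ is nondecreasing, and maximality gives $x+1\le2\tau\rho(x)$.

Define a shape $w$ by $w_i=\rho((m_i-1)/2)$, and let $W=\operatorname{vol}w$. Then

$$\tau(w_i-1)\le\frac{m_i-1}2\qquad\text{and}\qquad\frac{m_i}{4\tau}\le w_i\le m_i.\tag{3}$$

### 4.1 Pieces of the pattern

In coordinate $i$, cut the lower half $\{y\in\mathbb Z:0\le y\le(m_i-1)/2\}$ into consecutive intervals, starting from $0$. The interval starting at $y$ has *nominal length* $\rho(y)$. Its actual length is the same, except that the last interval may be truncated. Cut the remaining points of $[m_i]$ in the mirrored way, starting from $m_i-1$.

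Within one half, the intervals of nominal length $s$ start at distance less than $2\tau s$ from the boundary, and their starting points are $s$ apart. There are therefore at most $2\tau$ of them. So each coordinate is cut into $O(\log^2N)$ intervals.

A *piece* is a product of such intervals, one from each coordinate. The $O(\log^{2d}N)$ pieces partition $[\mathbf m]$, so $H=\sum_YH_Y$. It suffices to compute $H_Y$ on $Q$ for one piece $Y$ in $\tilde O(N+N\Phi)$ time.

Fix a piece $Y$, and let $s=(s_1,\dots,s_d)$ be its nominal lengths. Then $s\le w$.

Reflecting both $P$ and $T$ in coordinate $i$ replaces the shift coordinate $q_i$ by $n_i-m_i-q_i$ and preserves all distances. After such reflections, we may assume that every interval of $Y$ was cut starting from $0$. Then

$$\tau(s_i-1)\le y_i\le\frac{m_i-1}2\qquad\text{for all }y\in Y\text{ and all }i.\tag{4}$$

### 4.2 Cells of shifts

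Cover $[\mathbf n]$ by a grid of at most $2^dN/W$ boxes of shape $w$, called *windows*. We handle the candidates of each window separately. Fix a window.

For $\ell=0,1,2,\dots$, define

$$\sigma^\ell_i=\max\{s_i,2^{-\ell}w_i\},\qquad V_\ell=\operatorname{vol}\sigma^\ell,\qquad J_\ell=\{i:2^{-\ell}w_i>s_i\}.$$

Let $L=O(\log N)$ be the first level with $J_L=\emptyset$.

All the numbers $\sigma_i^\ell$ are powers of two. So at level $\ell$ the window is partitioned into a grid of $W/V_\ell$ *cells* of shape $\sigma^\ell$. Level $0$ has one cell. Each cell splits into at most $2^d$ cells of the next level, its *children*.

Index the level-$\ell$ cells by their grid coordinates $c\in\prod_i[w_i/\sigma_i^\ell]$. For $i\in J_\ell$, the coordinate $c_i$ takes exactly $2^\ell$ values. Let $e_\ell\in\{0,1\}^d$ be the indicator vector of $J_\ell$.

A cell is *occupied* if it contains a candidate. An occupied level-$\ell$ cell $c$ is *safe* if, for some integer $h\ge\tau$, the index $c-he_\ell$ is that of an occupied level-$\ell$ cell of the same window. Otherwise it is *unsafe*. Since $e_L=0$, all occupied cells of level $L$ are safe.

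**Lemma 8.** If a cell $C$ is safe, then $(C,Y)$ is sheltered.

*Proof.* Let $C$ have level $\ell$, index $c$ and shape $\sigma=\sigma^\ell$. We have $s\le\sigma\le w\le\mathbf m$, so the conditions on shapes hold.

Choose a candidate $q^*$ in an occupied cell $c-he_\ell$ with $h\ge\tau$. Let $q\in C$, $y\in Y$ and $v\in\Delta_t(\sigma)$, and put $z=q+y+v-q^*$. We show that $0\le z_i\le m_i-1$ for every $i$.

The points $q$ and $q^*$ lie in the same window. By (3) and (4),

$$z_i\le(w_i-1)+\frac{m_i-1}2+t(w_i-1)\le m_i-1.$$

If $i\in J_\ell$, then $q_i-q_i^*\ge(h-1)\sigma_i\ge t\sigma_i$. Since $y_i\ge0$ and $v_i\ge-t\sigma_i$, we get $z_i\ge0$.

If $i\notin J_\ell$, then $\sigma_i=s_i$, and the two cells have the same $i$th index. By (4),

$$z_i\ge-(s_i-1)+\tau(s_i-1)-t(s_i-1)=0.\qquad∎$$

**Lemma 9.** At each level $\ell<L$, at most $d\tau\,2^{-\ell}W/V_\ell$ cells are unsafe.

*Proof.* Partition the grid into *diagonals*, that is, maximal sequences $c,\ c+e_\ell,\ c+2e_\ell,\dots$ of cells. The first cell of a diagonal has $c_i=0$ for some $i\in J_\ell$. Hence there are at most $d\,2^{-\ell}W/V_\ell$ diagonals.

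On a diagonal, every occupied cell that comes at least $\tau$ steps after the first occupied cell is safe. So each diagonal has at most $\tau$ unsafe cells. ∎

### 4.3 The procedure and its running time

First classify the cells of all levels by scanning the window and the diagonals. This takes $\tilde O(W)$ time. Then visit the level-$0$ cell, where visiting a cell $C$ means the following.

- If $C$ is not occupied, do nothing.
- If $C$ is safe, *evaluate* it by applying Corollary 7 to $(C,Y)$.
- If $C$ is unsafe, visit its children.

The recursion ends by level $L$. The evaluated cells are disjoint and contain all candidates of the window. By Lemma 8, the computed values are correct.

Since the evaluated cells are disjoint, the terms $\tilde O(V)$ in Corollary 7 sum to $\tilde O(W)$. It remains to bound the terms $\min\{k,V\}\sqrt V$.

Every evaluated cell of level $\ell\ge1$ has an unsafe parent. By Lemma 9 and $V_{\ell-1}\ge V_\ell$, the number of evaluated cells at level $\ell$ is $O(\tau2^{-\ell}W/V_\ell)$. This also holds for $\ell=0$. The remaining cost of level $\ell$ is therefore

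$$\tilde O\!\left(W\cdot2^{-\ell}\cdot\frac{\min\{k,V_\ell\}}{\sqrt{V_\ell}}\right).\tag{5}$$

Fix any $j$ with $2\le j\le d$. By (3),

$$V_\ell\ge\prod_{i\le j}2^{-\ell}w_i\ge\frac{2^{-j\ell}M_j}{(4\tau)^j},\qquad\text{so}\qquad2^{-\ell}\le4\tau\,(V_\ell/M_j)^{1/j}.$$

The numbers $\frac12+\frac1j$ and $\frac12-\frac1j$ are nonnegative and sum to $1$. Hence

$$\min\{k,V_\ell\}\le k^{1/2+1/j}\,V_\ell^{1/2-1/j}.$$

Substitute both bounds into (5). The powers of $V_\ell$ cancel, leaving $\tilde O(Wk^{1/2+1/j}M_j^{-1/j})$. For the best $j$, this is $\tilde O(W\Phi)$.

There are $O(\log N)$ levels, $O(N/W)$ windows and polylogarithmically many pieces. The total time is $\tilde O(N+N\Phi)$, and every step is deterministic. This proves Theorem 1. ∎

## 5. The lower bound: proof of Theorem 2

Throughout this section $\mathbf n\ge2\mathbf m$. The output has at least $N/2^d$ entries, so $\mathcal T=\Omega(N)$.

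### 5.1 Packing one-dimensional instances along an antichain

**Lemma 10.** Let $0<\delta\le1$, let $s_i=\lceil\delta m_i/2\rceil$, and let $V=\operatorname{vol}s$. There is a positive integer $G\le N/V$ with $G=\Omega(\delta N/V)$ for which the following holds.

Let $A,B_1,\dots,B_G$ be partially defined one-dimensional strings on $[V]$, each with at most $k/2$ defined entries. Then all the match correlations $\mu_{A,B_1},\dots,\mu_{A,B_G}$ can be computed with two calls to the $k$-mismatch problem and $O(N)$ additional time.

*Proof.* **Blocks.** Let $p_i=2s_i-1\le m_i$ and $g_i=\lfloor m_i/p_i\rfloor$. Then

$$\frac{m_i}{4s_i}\le g_i\le\frac2\delta .$$

The box $[\mathbf m]$ contains the disjoint *blocks* $(p_1c_1,\dots,p_dc_d)+[p]$, indexed by $c\in[g]$. There are at least $M/(4^dV)$ of them.

The sum $c_1+\dots+c_d$ takes at most $2d/\delta$ values. Select the blocks whose sum equals one most frequent value. There are $\Omega(\delta M/V)$ selected blocks. For any two distinct selected indices $c$ and $c'$, some coordinate satisfies $c'_i<c_i$.

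The text domain contains $\prod_i\lfloor n_i/(2m_i)\rfloor=\Omega(N/M)$ disjoint *tiles* of the form $o+[2\mathbf m]$. In each tile, take the selected blocks translated by $o$. Let $G$ be the total number of blocks obtained. Then $G=\Omega(\delta N/V)$, and $GV\le N$ because the blocks are disjoint. Assign one of the strings $B_1,\dots,B_G$ to each block.

**The two instances.** The linear map $\pi(y)=\sum_iy_i\,s_1\cdots s_{i-1}$ restricts to a bijection from $[s]$ to $[V]$.

Start with a pattern and a text filled with a new *blank* symbol. For $y\in[s]$, set $P(y)=A(\pi(y))$ whenever the latter is defined.

Now consider a block with lowest corner $o'$ and assigned string $B$. Put $z=o'+s-(1,\dots,1)$. For $y\in[s]$, set $T(z+y)=B(\pi(y))$ whenever the latter is defined. The *gadget* $z+[s]$ lies inside the block.

This is the first instance. To get the second, replace all nonblank pattern symbols by one new symbol, and all nonblank text symbols by a different new symbol.

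**Decoding.** Fix a block as above and let $u\in\Delta_1(s)$. The shift $q=z+u$ lies in the block, so $q+[\mathbf m]$ lies in the block's tile.

Every other selected block of this tile has a smaller index in some coordinate $i$. All its points then have $i$th coordinate less than $q_i$. So $q+[\mathbf m]$ meets no other gadget.

Every mismatch involves a nonblank symbol. Hence $H(q)\le k/2+k/2=k$ in both instances, and both calls return $H(q)$ exactly. The second distance minus the first is

$$\eta(u)=|\{y\in[s]:u+y\in[s],\text{ and }A(\pi(y)),\,B(\pi(u+y))\text{ are defined and equal}\}|.$$

Since $\pi$ is linear and bijective on $[s]$,

$$\mu_{A,B}(h)=\sum_{u\in\Delta_1(s):\ \pi(u)=h}\eta(u).$$

Evaluating these sums takes $O(V)$ time per block, and so $O(N)$ time in total. ∎

### 5.2 Choosing the scale

Let $\delta_0=\min_{2\le j\le d}(k/M_j)^{1/j}$. Then $\Phi=\delta_0\sqrt k$, and $\delta_0\le1$ because $k\le M$. Apply Lemma 10 with $\delta=\max\{\delta_0,1/m_2\}$. We claim that

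$$V=\Omega(k)\qquad\text{and}\qquad\delta k/\sqrt V=\Omega(\Phi).\tag{6}$$

Note that $V=\Theta(\prod_i\max\{1,\delta m_i\})$.

Suppose first that $\delta_0\ge1/m_2$. The $m_i$ are nonincreasing and $\delta m_2\ge1$, so

$$\prod_i\max\{1,\delta m_i\}=\max_{2\le j\le d}\delta_0^jM_j=k.$$

Thus $V=\Theta(k)$, and (6) follows.

Otherwise $\delta=1/m_2$ and $V=\Theta(m_1/m_2)$. For the index $j$ that attains $\delta_0$, we have $k=\delta_0^jM_j<M_j/m_2^j\le m_1/m_2$. Moreover, $\delta k/\sqrt V=\Theta(k/\sqrt{M_2})$, and $k/\sqrt{M_2}\ge\Phi$ by the definition of $\Phi$. So (6) holds in this case too.

### 5.3 Proof of part (a)

We use the standard encoding of a matrix product as a match correlation. It is attributed to Indyk and was extended to rectangular products in [13]. Put

$$\alpha=\lfloor\sqrt{V/2}\rfloor,\qquad\beta=\min\{\alpha,\lfloor k/(2\alpha)\rfloor\}.$$

By (6), $k/\sqrt V=\Omega(\Phi)$ and $\sqrt V=\Omega(k/\sqrt V)$. So if $c_d$ is large enough, both integers are positive, with $\alpha=\Theta(\sqrt V)$ and $\beta=\Theta(k/\sqrt V)$.

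Given $E\in\{0,1\}^{\alpha\times\beta}$ and $E'\in\{0,1\}^{\beta\times\alpha}$, indexed from $0$, define

$$A(i\alpha+l)=l\ \text{ if }E_{il}=1,\qquad B(j(\alpha+1)+l)=l\ \text{ if }E'_{lj}=1.$$

Leave all other entries undefined. In each string the positions used are distinct and smaller than $\alpha(\alpha+1)\le V$. Each string has at most $\alpha\beta\le k/2$ defined entries.

Equal symbols coming from row $i$ and column $j$ are aligned at the shift $j(\alpha+1)-i\alpha$. This shift determines $j$, which is its residue modulo $\alpha$, and then it determines $i$. Hence

$$\mu_{A,B}(j(\alpha+1)-i\alpha)=(EE')_{ij}.$$

By Lemma 10, we can therefore multiply an $\alpha\times\beta$ matrix by a $\beta\times G\alpha$ matrix in $O(\mathcal T)$ time. By (6),

$$G\alpha^2\beta=\Omega\!\left(\frac{\delta N}V\cdot V\cdot\frac k{\sqrt V}\right)=\Omega(N\Phi).$$

The dimensions $\alpha$, $\beta$ and $G\alpha$ are all at most $N\le\nu$. A $\nu\times\nu$ product thus splits into $O(\nu^3/(N\Phi))$ products of this form. Accumulating the result of each costs $O(G\alpha^2)=O(N)$. This proves (a).

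### 5.4 Proof of part (b)

Let the pattern be a cube of side $m$. Taking $c_d\ge2$ ensures $k\ge2$, since $\Phi\le\sqrt k$.

Apply Lemma 10 with $\delta=(k/2)^{1/d}/m$. Then $V\le k/2$ and $V=\Theta(k)$, so the strings in the lemma may be fully defined. Put $m'=V$ and $n'=GV$.

Given a pattern $A$ of length $m'$ and a text of length $n'$, cut the text into $G$ strings of length $V$. Each alignment meets at most two of them. Its number of matches, and hence its Hamming distance, can be read from the match correlations. Finally,

$$n'\sqrt{m'}=\Omega(\delta N\sqrt k)=\Omega(N\Phi).$$

This completes the proof of Theorem 2. ∎

### 5.5 Reporting only the occurrences

For cubes with $3^d\le k+1\le m^d$, part (a) holds even if the algorithm outputs only the bits $\langle H(q)\le k\rangle$. We modify Lemma 10 as follows, writing $\mathbf 1=(1,\dots,1)$.

Take $s=\lfloor(k+1)^{1/d}/3\rfloor$ and use blocks of side $3s$. In a selected block with lowest corner $o'$, place the text gadget at $z+[s]^d$, where $z=o'+2s\mathbf 1$.

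Place the pattern gadget at $s\mathbf 1+[s]^d$. Fill every remaining blank pattern position of $[3s]^d$ with a symbol that does not occur in the text. Add further copies of this symbol until the pattern has exactly $k+1$ nonblank positions.

For $\|u\|_\infty<s$, the shift $q=z-s\mathbf 1+u$ lies in the block. As before, the pattern then meets only this block's gadget. That gadget now lies entirely under the nonblank cube $[3s]^d$. Hence $H(q)=k+1-\eta(u)$, so $H(q)\le k$ exactly when $\eta(u)>0$.

This determines which values $\mu_{A,B}(h)$ are positive, which suffices for a Boolean product. We still have $V=s^d=\Theta(k)$ and $G=\Omega(\delta_0N/V)$, so the calculation in Section 5.3 is unchanged.

## 6. Concluding remarks

Apart from $\tilde O(N)$ work, the algorithm spends all its time on the match correlations of Lemma 3. Flattening the boxes with padding makes these one-dimensional. Lemma 10 is a reduction in the opposite direction. The remaining question for unrestricted algorithms is therefore about one-dimensional match correlations.

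Our lower bounds are conditional. They do not use the 3SUM or APSP hypotheses, which were recently refuted [4]. We have not optimized the logarithmic factors, whose exponent grows with $d$. It would be interesting to know whether Lemma 6 extends to patterns with wildcards, for which one-dimensional structure theorems are known [5].
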